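\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remarks}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}^2}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zj}{\mathscr{Z}_j}

\title{Localized spherical deconvolution: a pointwise approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the upper bounds of Kerkyacharian, Pham Ngoc and Picard for needlet thresholding in the spherical deconvolution problem. The error is bounded at each point of the sphere before any norm is taken. The noise then enters through one random variable, and the dense, sparse and critical rates are read from one geometric progression. The argument covers all $\bL_p$ losses, $1\le p\le\infty$. It also removes the extra logarithmic factors from the original bounds, as well as an assumption made there for the $\bL_\infty$ loss.
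\end{abstract}

\section{Introduction}

Deconvolution on the sphere goes back to van Rooij and Ruymgaart \cite{RR}. Healy, Hendriks and Kim \cite{HHK} treated it by an expansion in spherical harmonics, and Kim and Koo \cite{KK} found the minimax $\bL_2$ rate. Kerkyacharian, Pham Ngoc and Picard \cite{KPP} then showed that thresholding in the needlet frame of Narcowich, Petrushev and Ward \cite{NPW1,NPW2} gives adaptive rates over Besov balls for every $\bL_p$ loss. Our purpose is a simpler proof of their theorem, for the same estimator and the same tuning parameters.

The proof in \cite{KPP} takes norms and expectations first. A bias term is set apart and bounded through Besov embeddings. The rest is divided into four sums, according to the sizes of the true and the estimated coefficients. Two of these need deviation and moment inequalities and are treated in a supplement. The other two are cut at an intermediate level, and each piece is bounded with an auxiliary exponent, chosen differently in the dense and the sparse case. The $\bL_\infty$ loss has its own proof. For related models, Vareschi \cite{V} and Gautier and Le Pennec \cite{GL} obtain $\bL_p$ bounds of the same form; the latter use an oracle inequality, whose terms are then bounded zone by zone.

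We take norms last. Unless the noise on some coefficient is comparable to its threshold, the error at a point $x$ is at most a constant times
\[
\min_k\,\{\text{height of the thresholds at level }k+\text{tail at $x$ of the needlet series beyond level }k\}.
\]
This function is not random, and Markov's inequality is enough to integrate it. The exceptional event is controlled by one exponential moment. There is no separate bias computation, and no embedding, auxiliary exponent or moment inequality is needed.

Two classical ideas are combined here. The reduction of thresholding to a deterministic problem, on the event where the noise stays below the thresholds, is due to Donoho \cite{D} and Donoho et al.\ \cite{DJKP}, who go on to evaluate a modulus of continuity over Besov bodies. In place of that evaluation we integrate a local bound by sorting the points according to their best resolution level. This device is borrowed from the analysis of variable bandwidth kernel estimators by Lepski, Mammen and Spokoiny \cite{LMS}; see also Lepski and Willer \cite{LW} for deconvolution on $\mathbb R^d$, and Hedberg \cite{H} for a similar device in potential theory. Our contribution is to observe that the estimator of \cite{KPP} satisfies such a local bound for an elementary reason, and that this yields the whole theorem.

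The model is the following. One observes $Z_i=\eps_iX_i$, $i=1,\ldots,N$. The $X_i$ are i.i.d.\ points of $\bS$ with unknown density $f$. The $\eps_i$ are i.i.d.\ rotations, independent of the $X_i$, with a known density $f_\eps$ for the Haar probability measure of $\mathit{SO}(3)$. The density of the observations is
\[
f_Z=Kf,\qquad\text{where}\quad Kh(x)=\int_{\mathit{SO}(3)}f_\eps(g)\,h(g^{-1}x)\,dg .
\]
Sections \ref{s:harm} and \ref{s:need} collect the background, Section \ref{s:alg} states the results and Section \ref{s:proof} proves them. Throughout, $C$ is a constant, not always the same, which is independent of $N$, $f$, the level and the point of the sphere. We write $a\asymp b$ for $a/C\le b\le Ca$.

\section{Some preliminaries about spherical harmonics}\label{s:harm}

We use the surface measure, of total mass $|\bS|$; another normalization would change nothing below. Let $\{Y^l_m,\ |m|\le l\}$ be the usual orthonormal basis of the space $\mathbb H_l$ of spherical harmonics of degree $l$. Let $\mathscr P_n$ be the space of real functions in $\bigoplus_{l<n}\mathbb H_l$. Since $\sum_m|Y^l_m(x)|^2=(2l+1)/|\bS|$, the Cauchy--Schwarz inequality gives
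\begin{equation}\label{nik}
\|G\|_\infty\le n\,|\bS|^{-1/2}\|G\|_2,\qquad G\in\mathscr P_n .
\end{equation}

The operator $K$ is an average of rotations. Hence it preserves real functions and commutes with the orthogonal projection on each $\mathbb H_l$. Its matrix on $\mathbb H_l$ is denoted by $\hat f^l_\eps$. As in \cite{KPP}, these matrices are supposed invertible, with inverses $\hat f^l_{\eps^{-1}}$. Thus $K$ is an automorphism of every $\mathscr P_n$.

\section{Needlets and Besov spaces}\label{s:need}

\subsection{Construction and localization}

We recall the construction of \cite{NPW1,NPW2}. Take a smooth nonincreasing function $\phi$ on $[0,\infty)$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, such that $b(\xi)=(\phi(\xi/2)-\phi(\xi))^{1/2}$ is smooth. For $j\ge0$, take a cubature formula exact up to degree $2^{j+2}$, with a set $\Zj$ of almost uniformly spaced nodes, $\#\Zj\le C2^{2j}$, and weights $w_{j\eta}\asymp2^{-2j}$. The needlets are
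\[
\psi_{j\eta}(x)=\sqrt{w_{j\eta}}\,\sum_l b(l/2^j)\sum_m Y^l_m(x)\overline{Y^l_m(\eta)},\qquad\eta\in\Zj .
\]
The level $j=-1$ consists of the single constant function $|\bS|^{-1/2}$. At every level, $\psi_{j\eta}$ is a nonzero element of $\mathscr P_{2^{j+1}}$. For an integrable $f$ we put $\beta_{j\eta}=\int f\psi_{j\eta}$. By exactness of the cubature, $\sum_{j\le k}\sum_\eta\beta_{j\eta}\psi_{j\eta}$ has the same Fourier coefficients as $f$ up to degree $2^k$.

From the localization theorem of Narcowich, Petrushev and Ward we use only the two standard bounds
\begin{equation}\label{loc}
\sup_{x\in\bS}\sum_{\eta\in\Zj}|\psi_{j\eta}(x)|\le C2^j,\qquad\|\psi_{j\eta}\|_1\le C2^{-j}
\end{equation}
(see \cite{NPW1,NPW2}, or Baldi et al.\ \cite[Section 2]{BKMP}). They imply
\begin{equation}\label{synth}
\Bigl\|\sum_{\eta\in\Zj}|c_\eta\psi_{j\eta}|\Bigr\|_q\le C2^{j(1-2/q)}\|c\|_{\ell_q},\qquad1\le q\le\infty .
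\end{equation}
This is clear for $q=\infty$. For $q<\infty$, H\"older's inequality bounds the $q$th power of the sum by $(C2^j)^{q-1}\sum_\eta|c_\eta|^q|\psi_{j\eta}|$, and one integrates.

\subsection{Besov balls}

As in \cite{KPP}, the letter $\pi$ denotes an integrability index. For $1\le\pi,r\le\infty$ and $s>2/\pi$, the Besov ball $B^s_{\pi,r}(M)$ consists of the functions such that
\[
\|(\beta_{j\eta})_{\eta\in\Zj}\|_{\ell_\pi}=2^{-j(s+1-2/\pi)}\delta_j\quad(j\ge0),\qquad\|\delta\|_{\ell_r}\le M .
\]
This condition will be used only through the tails
\[
R_k(x)=\sum_{j>k}\sum_{\eta\in\Zj}|\beta_{j\eta}\psi_{j\eta}(x)|,\qquad k\ge0 .
\]
Summing (\ref{synth}) over $j>k$, with $q=\infty$ and then with $q=\pi$, we find
\begin{equation}\label{tails}
\|R_k\|_\infty\le C2^{-k(s-2/\pi)},\qquad\|R_k\|_\pi\le C2^{-ks}\rho_k ,
\end{equation}
where $\rho_k=\sum_{i\ge1}2^{-is}\delta_{k+i}$. By the triangle inequality, $\|\rho\|_{\ell_r}\le C$. The first bound shows that the needlet series converges absolutely and uniformly. Its sum has the Fourier coefficients of $f$, and we identify $f$ with this continuous function.

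\section{Needlet algorithm and upper bounds}\label{s:alg}

\subsection{The estimator}

Let $G_{j\eta}$ be the element of $\mathscr P_{2^{j+1}}$ which represents the linear form $h\mapsto\int\psi_{j\eta}K^{-1}h$ on this space. With $\psi^{lm}_{j\eta}=\int\psi_{j\eta}Y^l_m$, it is given by
\[
G_{j\eta}=\sum_{l,n}\Bigl(\sum_m\psi^{lm}_{j\eta}\hat f^l_{\eps^{-1},mn}\Bigr)\overline{Y^l_n}.
\]
Since $K$ commutes with the projection on $\mathscr P_{2^{j+1}}$, we have $\E G_{j\eta}(Z_1)=\int G_{j\eta}Kf=\beta_{j\eta}$. The estimator of \cite{KPP} is
\[
\hat f=\sum_{j=-1}^J\sum_{\eta\in\Zj}\hat\beta_{j\eta}\,I\{|\hat\beta_{j\eta}|\ge\lambda_{j\eta}\}\,\psi_{j\eta},
\qquad
\hat\beta_{j\eta}=\frac1N\sum_{i=1}^NG_{j\eta}(Z_i),
\]
where, for positive constants $\kappa$ and $\tau$,
\[
t_N=\sqrt{\frac{\log N}N},\qquad\lambda_{j\eta}=\kappa t_N\sigma_{j\eta},\qquad2^J=\tau\,t_N^{-1/(\nu+1)},
\]
and $J$ is rounded to an integer. Here $\nu>0$ is the degree of ill-posedness. The positive numbers $\sigma_{j\eta}$ are assumed to satisfy
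\begin{equation}\label{dip}
A\|G_{j\eta}\|_2^2\le\sigma_{j\eta}^2\le C2^{2j\nu},\qquad j\ge-1,\quad\eta\in\Zj,
\end{equation}
where the constant $A$ is an upper bound for $\|f_Z\|_\infty$. In \cite{KPP} the choice is $\sigma^2_{j\eta}=A\|G_{j\eta}\|_2^2$, written $\sigma_j^2$ there, and (\ref{dip}) is then the hypothesis of their Theorem~2. (At the level $j=-1$ this choice gives $\sigma_{j\eta}^2=A$, so nothing more is required.)

\subsection{Rates of convergence}

Let $\mathscr F$ be the set of densities $f\in B^s_{\pi,r}(M)$ such that $\|f_Z\|_\infty\le A$. In both theorems we assume (\ref{dip}), $\nu>0$, $1\le\pi,r\le\infty$ and $s>2/\pi$.

\begin{theorem}\label{thp}
Let $1\le p<\infty$, $\kappa^2>p+2$ and $s^*=(\nu+1)(p/\pi-1)$. There is a constant $T$ such that, for all $N\ge2$,
\[
\sup_{f\in\mathscr F}\E\|\hat f-f\|_p^p\le T(\log N)^\gamma\,t_N^{\mu p},
\]
where
\[
\mu=\frac s{s+\nu+1}\quad\text{if }s\ge s^*,\qquad
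\mu=\frac{s-2/\pi+2/p}{s+\nu+1-2/\pi}\quad\text{if }s<s^* .
\]
The exponent $\gamma$ is $0$, unless $s=s^*$ and $r>\pi$, in which case $\gamma=1-\pi/r$.
\end{theorem}

\begin{theorem}\label{thinf}
Let $\kappa^2>3$. There is a constant $T$ such that, for all $N\ge2$,
\[
\sup_{f\in\mathscr F}\E\|\hat f-f\|_\infty\le T\,t_N^{\mu'},\qquad\mu'=\frac{s-2/\pi}{s+\nu+1-2/\pi}.
\]
\end{theorem}

\begin{rem}\mbox{}
\begin{enumerate}
\item Theorem \ref{thp} contains Theorem 2 of \cite{KPP}. The conditions there are $\kappa\ge c_0A$ and $c_0A\kappa>\max\{8p,2p+1\}$, for a numerical constant $c_0$. They give $\kappa^2\ge c_0A\kappa>8p>p+2$. The bound there is $T(\log N)^{p-1}t_N^{\mu p}$, and the case $s=s^*$, $r>\pi$ is excluded, so that $\gamma=0$ in every case covered.

\item In the same way, Theorem \ref{thinf} contains Theorem 3 of \cite{KPP}, whose conditions give $\kappa^2>16$ and whose bound is $T(\log N)t_N^{\mu'}$. That theorem also assumes $\sigma_j^2\ge C'2^{2j\nu}$, and Remark 4 of \cite{KPP} asks whether this is necessary. Theorem \ref{thinf} shows that it is not. In a white noise model, Vareschi \cite{V} had noted that such a lower bound can be dropped if the thresholds are made proportional to $2^{j\nu}$. Here the original thresholds may be kept.

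\item For wavelet bases, bounds without the factor $(\log N)^{p-1}$ are known; see Kerkyacharian and Picard \cite{KP} and Johnstone et al.\ \cite{JKPR}, who use unconditionality in $\bL_p$ and Temlyakov's property. For needlets and direct observations, Baldi et al.\ \cite[Remark 12]{BKMP} point out that the logarithmic terms could be improved at the cost of a more intricate proof. The argument below needs only (\ref{loc}).
\end{enumerate}
\end{rem}

\section{Proof of Theorems \ref{thp} and \ref{thinf}}\label{s:proof}

Set $q=p$ for Theorem \ref{thp} and $q=1$ for Theorem \ref{thinf}, and fix $\theta\in(0,1)$ such that $\theta^2\kappa^2>q+2$. We may suppose that $N$ exceeds a constant, since for each fixed $N$ both $\hat f$ and $f$ are bounded, uniformly in the sample and in $f\in\mathscr F$. Put
\[
u_k=t_N2^{k(\nu+1)},\qquad
D(x)=\min_{0\le k\le J}\{u_k+R_k(x)\},\qquad
W=\max_{j\le J,\ \eta\in\Zj}\frac{|\hat\beta_{j\eta}-\beta_{j\eta}|}{\lambda_{j\eta}} .
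\]
The first proposition holds for every sample. The second is the only probabilistic step.

\begin{pro}\label{point}
For every $x\in\bS$,
\[
|\hat f(x)-f(x)|\le C\,D(x)+C\,W I\{W>\theta\}.
\]
\end{pro}

\begin{proof}
Thresholding moves $\hat\beta_{j\eta}$ by at most $\lambda_{j\eta}$, so the thresholded coefficient is within $(1+W)\lambda_{j\eta}$ of $\beta_{j\eta}$. Let $0\le k\le J$. By (\ref{loc}) and (\ref{dip}), the levels $j\le k$ contribute to $|\hat f(x)-f(x)|$ at most
\[
(1+W)\sum_{j\le k}\sum_{\eta\in\Zj}\lambda_{j\eta}|\psi_{j\eta}(x)|\le C(1+W)u_k .
\]

If $W>\theta$, take $k=J$. The other levels contribute at most $R_J(x)$. Since $u_J\le C$ and $R_J\le C$, the error is at most $CW$.

If $W\le\theta$, the error on every coefficient is at most $|\beta_{j\eta}|/(1-\theta)$. Indeed, a coefficient estimated by zero (as are all those with $j>J$) has error $|\beta_{j\eta}|$. A coefficient which is kept has error at most $\theta\lambda_{j\eta}$, and therefore $|\beta_{j\eta}|\ge(1-\theta)\lambda_{j\eta}$. So the levels $j>k$ contribute at most $R_k(x)/(1-\theta)$, and it remains to minimize over $k$.
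\end{proof}

\begin{pro}\label{noise}
We have $\E[W^qI\{W>\theta\}]\le Ct_N^q$.
\end{pro}

\begin{proof}
Let $h=\theta\kappa t_N$ and $L=Nh^2=\theta^2\kappa^2\log N$. Fix $j\le J$ and $\eta\in\Zj$, and put $V_i=(G_{j\eta}(Z_i)-\beta_{j\eta})/\sigma_{j\eta}$, so that
\[
\frac L\theta\cdot\frac{\hat\beta_{j\eta}-\beta_{j\eta}}{\lambda_{j\eta}}=h\sum_{i=1}^NV_i .
\]
The $V_i$ are independent and centered, and $\E V_i^2\le A\|G_{j\eta}\|_2^2/\sigma_{j\eta}^2\le1$. As $f_Z$ is a density, $A|\bS|\ge1$, and (\ref{nik}) gives $\|G_{j\eta}\|_\infty\le2^{j+1}\sigma_{j\eta}$. Hence
\[
|hV_i|\le\omega_N:=2^{J+2}h\le Ct_N^{\nu/(\nu+1)}\longrightarrow0 .
\]
The inequality $e^y\le1+y+e^{|y|}y^2/2$ yields $\E e^{\pm hV_i}\le\exp(e^{\omega_N}h^2/2)$. Summing over both signs and over the at most $C2^{2J}\le CN$ pairs $(j,\eta)$, we obtain
\[
\E e^{LW/\theta}\le CN\exp(e^{\omega_N}L/2).
\]
For $y>1$ and $L\ge q$ we have $y^q\le e^{L(y-1)}$. With $y=W/\theta$, this gives
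\[
\E[W^qI\{W>\theta\}]\le e^{-L}\,\E e^{LW/\theta}\le CN^{1-\theta^2\kappa^2(1-e^{\omega_N}/2)} .
\]
The exponent of $N$ tends to $1-\theta^2\kappa^2/2<-q/2$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thp}}

By the two propositions,
\begin{equation}\label{red}
\E\|\hat f-f\|_p^p\le C\|D\|_p^p+Ct_N^p ,
\end{equation}
so we only have to integrate $D^p$. Let $k_0$ and $k_1$ be the smallest integers $k$ such that $2^{-ks}\le u_k$ and $2^{-k(s-2/\pi)}\le u_k$, respectively. Then
\[
2^{k_0}\asymp t_N^{-1/(s+\nu+1)},\qquad2^{k_1}\asymp t_N^{-1/(s+\nu+1-2/\pi)},
\]
and $u_{k_0}\asymp2^{-k_0s}$, $u_{k_1}\asymp2^{-k_1(s-2/\pi)}$. Since $s>2/\pi$, we have $0\le k_0\le k_1\le J$ for large $N$. By (\ref{tails}),
\begin{equation}\label{sup}
\|D\|_\infty\le u_{k_1}+\|R_{k_1}\|_\infty\le Cu_{k_1}\asymp t_N^{\mu'} .
\end{equation}
If $\pi=\infty$, then $\mu=\mu'<1$ and the theorem follows from (\ref{red}) and (\ref{sup}). Let $\pi<\infty$.

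Given $x$, increase $k$ from $k_0$ until $R_k(x)\le u_k$ or $k=k_1$, and call $k(x)$ the level reached. In either case $D(x)\le Cu_{k(x)}$. If $k(x)>k_0$, the preceding level $k=k(x)-1$ satisfies $R_k(x)>u_k$, so that $u_{k(x)}^p\le Cu_k^p\le Cu_k^{p-\pi}R_k(x)^\pi$. Therefore, at every point,
\[
D(x)^p\le Cu_{k_0}^p+C\sum_{k_0\le k<k_1}u_k^{p-\pi}R_k(x)^\pi .
\]
We integrate, using (\ref{tails}), and insert the result in (\ref{red}). As $t_N\le u_{k_0}$, we get
\begin{equation}\label{geo}
\E\|\hat f-f\|_p^p\le Cu_{k_0}^p+C\sum_{k_0\le k<k_1}v_k\,\rho_k^\pi,\qquad v_k:=u_k^{p-\pi}2^{-ks\pi}.
\end{equation}
The sequence $(v_k)$ is geometric, with ratio $2^{\pi(s^*-s)}$. Its values at $k_0$ and $k_1$ are the dense and the sparse rate:
\[
v_{k_0}\asymp u_{k_0}^p\asymp t_N^{ps/(s+\nu+1)},\qquad
v_{k_1}\asymp u_{k_1}^p2^{-2k_1}\asymp t_N^{p(s-2/\pi+2/p)/(s+\nu+1-2/\pi)} .
\]
Since $\rho_k\le C$, the right-hand side of (\ref{geo}) is at most $Cv_{k_0}$ if $s>s^*$, and at most $Cv_{k_1}$ if $s<s^*$. If $s=s^*$, all the $v_k$ equal $v_{k_0}$, and
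\[
\sum_{k_0\le k<k_1}\rho_k^\pi\le k_1^{\gamma}\,\|\rho\|_{\ell_r}^\pi\le C(\log N)^\gamma,
\]
by the inclusion $\ell_r\subset\ell_\pi$ when $r\le\pi$ and by H\"older's inequality when $r>\pi$. This proves Theorem~\ref{thp}.\qed

\subsection{Proof of Theorem \ref{thinf}}

The bound (\ref{sup}) involves neither $p$ nor $\kappa$. Together with Propositions \ref{point} and \ref{noise}, taken with $q=1$, it gives
\[
\E\|\hat f-f\|_\infty\le C\|D\|_\infty+Ct_N\le Ct_N^{\mu'},
\]
which is Theorem \ref{thinf}.\qed

\end{document}
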